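\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{lemma}{LEMMA}
\newtheorem{nim}{THEOREM}
\newtheorem{cor}{COROLLARY}
\newcommand{\N}{\mathbb{N}}
\begin{document}
\title{One Extra Move Can Make Nim Intractable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Enlarge the rules of nim by a single move: the amounts in a fixed
multiset $S$ may be removed from the piles, one amount from each pile, in
any order. Blass, Fraenkel and Guelman determined when such a move
preserves the winning strategy of nim, and when it preserves the
Sprague-Grundy function. We show that once either is lost, the game can
simulate a Turing machine. There is an $S$ of nim-sum 0 for which deciding
the winner is EXPTIME-complete. There is another $S$ for which the winning
strategy is exactly that of nim, yet recognizing one fixed Sprague-Grundy
value is EXPTIME-complete. If finitely many moves may be adjoined, four
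piles suffice for both results, and for the second no fewer will do. The
proofs rest on a description of the $P$-positions when the adjoined moves
are multiples of a large power of 2. The same description solves every
such game on three piles in polynomial time.
\end{abstract}

\section{Introduction}

Many impartial games arise from nim by a small change in the rules. The
oldest example is Wythoff's game, where a player may also remove equal
amounts from both of two piles. Its $P$-positions (the wins for the second
player) are easy to compute, but no polynomial algorithm is known for its
Sprague-Grundy function. For background see [BCG1982] and [Fra1996].

To locate the source of this difficulty, Fraenkel and Lorberbom [FrL1991]
adjoined to nim only a few moves at a time. They found polynomial
strategies for several families of the resulting {\sl Nimhoff\/} games, for
example the game in which $2^k$ tokens may be removed from any two piles.
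Fraenkel [Fra1996, \S6] proposed to extend Wythoff's game to $n$ piles by
adjoining all moves of nim-sum 0.

Blass, Fraenkel and Guelman [BFG1998] then examined an arbitrary adjoined
move. Let $S=\{a_1,\dots,a_n\}$ be a multiset of nonnegative integers, at
least two of them positive, and allow the removal of these amounts from the
$n$ piles. There are three possibilities.
\begin{enumerate}
\item The move always changes the nim-sum. Then the Sprague-Grundy function
is still the nim-sum.
\item The move joins some two positions of equal nim-sum, but never two of
nim-sum 0. Then the winning strategy is still that of nim, but the
Sprague-Grundy function is different.
\item The move joins two positions of nim-sum 0. Then the winning strategy
is different.
\end{enumerate}
They gave a simple test, on the binary digits of the $a_i$, for deciding
which case holds. We shall use the following part of it. Let $2^k$ be the
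largest power of 2 dividing all the $a_i$, and call $S$ {\it balanced\/} if
the nim-sum of the $a_i$ has a 0 in position $k$. Then case~1 holds if and
only if $S$ is not balanced; and if $n$ is odd, case~3 holds for every
balanced $S$ [BFG1998, Theorems 1 and 2].

That classification was meant as a first step toward solving the games of
cases 2 and 3. The present paper shows that there can be no efficient
general solution in either case. {\sl For one suitable move of nim-sum 0,
deciding the winner is EXPTIME-complete.} For one suitable move of case~2,
the game played alone is as easy as nim, but its sum with a single nim pile
is EXPTIME-complete. In both statements the move and the number of piles
are fixed, and the input is just the list of pile sizes, in binary.

The closest earlier results concern games with finitely many vector moves
and {\sl no\/} nim moves. Larsson and W\"astlund [LaW2013] and Fink
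[Fin2012] showed that such games can simulate arbitrary computations.
Gurvich and Vyalyi [GuV2020] built on [LaW2013] to obtain such a game, in a
large fixed dimension, that requires exponential time. We take two ideas
from these papers: positions can serve as NOR gates, and one machine can
work through all inputs. Both are used in Lemma~1. The constructions
themselves do not survive the addition of nim moves, which have unbounded
length and leave at most one $P$-position on each line parallel to an axis.
They also use many different moves. That Sprague-Grundy values can be
harder than outcomes was shown by Burke, Ferland and Teng [BFT2021], who
proved them PSPACE-complete for the tractable game of undirected geography.

Our proof has three new steps. First, multiplying the adjoined moves by a
large power of 2 lets us dispose of the nim moves. What remains is a game
played only on the positions of one given nim-sum. Secondly, the
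requirement that this nim-sum be kept is strong enough to enforce the rules
of a finite-state game with two counters. Thirdly, all the moves of that
game can be merged into one, by playing many copies of it at once on an
Eulerian digraph.

The results are stated in \S2 and proved in \S3.

\section{The Main Results}

We begin with two definitions. Throughout, $\N=\{0,1,2,\dots\}$, and
$\sigma(x)$ is the nim-sum of the coordinates of $x\in\N^n$. The player
unable to move loses.\medskip

\textbf{Definition 1.}\quad Let $A\subset\N^n$ be a finite set of nonzero
vectors. The game $\Gamma(A)$ is played on $n$ piles. From a position
$x\in\N^n$ one may make any nim move, or move to $x-a$, where $a\in A$ and
$x-a\in\N^n$. Its Sprague-Grundy function is denoted by $g$. For multisets
$S_1,\dots,S_m$ of $n$ elements each, $\Gamma(S_1,\dots,S_m)$ is
$\Gamma(A)$, where $A$ consists of all orderings of the $S_i$.\medskip

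Thus the piles of $\Gamma(S)$ are interchangeable, and the player chooses
which amount is taken from which pile. The three cases of \S1 do not
depend on the ordering.\medskip

\textbf{Definition 2.}\quad For $R\in\N$, the {\it $R$-core\/} of $A$ is the
following game. Its positions are the $w\in\N^n$ with $\sigma(w)=R$. Its
moves are the moves $w\to w-a$, $a\in A$, that lead to another such
position. Its Sprague-Grundy function is denoted by $\gamma_R$.\medskip

The core has no nim moves, so $\gamma_R\le|A|$. Our first theorem shows
that it governs the game with the scaled moves $hA=\{ha: a\in A\}$.

\begin{nim}$\!${\bf .}
Let $h>|A|$ be a power of $2$, and let $R\in\N$. Suppose that no move of
$A$ joins two positions having the same nim-sum $R'<R$. Write positions as
$x=hw+u$, where $0\le u_i<h$ for all $i$. Then in $\Gamma(hA)$,
\begin{enumerate}
\item for $r<hR$, we have $g(x)=r$ if and only if $\sigma(x)=r$;
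\item $g(x)=hR$ if and only if $\sigma(w)=R$ and $\sigma(u)=\gamma_R(w)$.
\end{enumerate}
\end{nim}

For $R=0$ the hypothesis is vacuous, so Theorem~1 describes the
$P$-positions of $\Gamma(hA)$ for every $A$. On four piles the core can
already be very complicated.

\begin{nim}$\!${\bf .}
There are two games on four piles, each of the form
$\Gamma(S_1,\dots,S_m)$, with the following properties.
\begin{enumerate}
\item The set of $P$-positions of the first is EXPTIME-complete.
\item The second has the same $P$-positions as nim, but for some fixed $r$
the set $\{x: g(x)=r\}$ is EXPTIME-complete.
\end{enumerate}
\end{nim}

Our main theorem is that, with more piles, a single multiset is enough.

\begin{nim}$\!${\bf .}
There are multisets $S$ and $S'$ of positive integers with the following
properties.
\begin{enumerate}
\item $S$ has nim-sum $0$, and the set of $P$-positions of $\Gamma(S)$ is
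EXPTIME-complete.
\item $\Gamma(S')$ has the same $P$-positions as nim, but for some fixed
$r$ the set $\{x: g(x)=r\}$ is EXPTIME-complete.
\end{enumerate}
\end{nim}

The following consequences need no unproved complexity assumption. Put
$r=0$ for the games in part~1 of Theorems 2 and 3.

\begin{cor}$\!${\bf .}
For each of the four games of Theorems $2$ and $3$, no polynomial algorithm
decides whether $g(x)=r$. For each of them there is also a vector $v\in\N^n$
such that no algorithm at all decides, given $x$, whether $g(x+mv)=r$ for
some $m\in\N$. For the games of part~$2$, deciding the winner in the sum of
the game with one nim pile is EXPTIME-complete.
\end{cor}

Finally we consider fewer piles.

\begin{nim}$\!${\bf .}
Let $A\subset\N^n$ be a finite set of nonzero vectors.
\begin{enumerate}
\item If $n=2$, then for every fixed $r$ the positions of $\Gamma(A)$ with
$g=r$ can be recognized in polynomial time.
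\item If $n$ is odd and $\Gamma(A)$ has the same $P$-positions as nim, then
$g=\sigma$.
\item If $n=3$ and $h>|A|$ is a power of $2$, then the $P$-positions of
$\Gamma(hA)$ can be recognized in polynomial time.
\end{enumerate}
\end{nim}

Part~1 is proved by a finite-state argument of the kind that Landman
[Lan2002] used for Wythoff's game, and part~2 follows at once from
[BFG1998]. Together they show that four is the least number of piles in
Theorem~2(2). Part~3 shows that four is also the least number in
Theorem~2(1) among the games covered by Theorem~1. The reason is that the
$P$-positions of nim on three piles form a tree, whereas on four piles they
contain the grid $(X,X,Y,Y)$.

We do not know whether Theorem~2(1) holds on three piles for moves that are
not scaled. The number of piles in Theorem~3 is a large constant, which we
have not tried to minimize.

\section{Proofs}

{\bf Notation and standard facts}\medskip

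A {\it follower\/} of a position is a position reached from it in one move.
In all our games every play is finite. Fact F1 is the theory of nim, and F2
and F3 follow by induction on positions.
\begin{enumerate}
\item[F1.] Every nim move changes $\sigma$. If $\sigma(x)>r$, then some nim
move leads from $x$ to a position of nim-sum $r$.
\item[F2.] Let $Q$ be a set of positions with $g\ge r$. Suppose that no
move joins two positions of $Q$, and that every position outside $Q$ with
$g\ge r$ has a follower in $Q$. Then $Q=\{x: g(x)=r\}$.
\item[F3.] Let $\pi$ be a map from a set of positions of one game, closed
under moves, to the positions of another game. If $\pi$ always maps the
followers of $x$ onto the followers of $\pi(x)$, then $x$ and $\pi(x)$ have
the same Sprague-Grundy value.
\end{enumerate}

\textbf{Proof of Theorem~1.} We have $\sigma(x)=h\sigma(w)+\sigma(u)$. An
adjoined move takes $hw+u$ to $h(w-a)+u$, and it is available precisely
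when $w-a\in\N^n$.

We prove part~1 by induction on $r$. By the induction hypothesis, the
positions with $g\ge r$ are those with $\sigma\ge r$. If an adjoined move
joined two positions of nim-sum $r$, we would have
$\sigma(w)=\sigma(w-a)=\lfloor r/h\rfloor<R$, contrary to hypothesis. Now
apply F1 and F2 to $Q=\{x:\sigma(x)=r\}$.

By part~1, the positions with $g\ge hR$ are those with $\sigma(w)\ge R$. Let
\[
Q=\{hw+u:\ \sigma(w)=R,\ \sigma(u)=\gamma_R(w)\}.
\]
Suppose that a nim move joins two positions of $Q$. Their vectors $w$ have
equal nim-sums and differ in at most one coordinate, so they coincide. Then
the same holds for their vectors $u$, which is absurd. An adjoined move
between two positions of $Q$ would keep $u$ and make a core move in $w$.
This is impossible, since a core move changes $\gamma_R$.

Now let $x\notin Q$ and $\sigma(w)\ge R$. We find a follower in $Q$.
\begin{enumerate}
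\item If $\sigma(w)>R$, reduce a coordinate $w_i$ so as to obtain $w'$ with
$\sigma(w')=R$. Since $\gamma_R(w')<h$, we can replace $u_i$ by a number in
$[0,h)$ so as to obtain $u'$ with $\sigma(u')=\gamma_R(w')$. The total
effect is to reduce the $i$-th pile.
\item If $\sigma(w)=R$ and $\sigma(u)>\gamma_R(w)$, apply F1 to $u$.
\item If $\sigma(w)=R$ and $\sigma(u)<\gamma_R(w)$, there is a core move
$w\to w-a$ with $\gamma_R(w-a)=\sigma(u)$. Subtract $ha$.
\end{enumerate}
Part~2 follows from F2.\quad$\Box$\medskip

{\bf Example:} Let $A$ consist of the three orderings of $(1,1,0)$, and let
$h=4$. So one may remove 4 tokens from any two of three piles; this is one
of the games solved in [FrL1991]. From every $w\ne0$ of nim-sum 0 there is
exactly one core move (see the proof of Theorem~4). Hence $\gamma_0(w)$ is
the parity of $(w_1+w_2+w_3)/2$. For instance $\gamma_0(1,1,0)=1$, so
$(4,4,1)$, $(4,5,0)$ and $(5,5,1)$ are $P$-positions.\bigskip

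We next describe the games that will be planted in the core.\medskip

\textbf{Definition 3.}\quad A {\it counter game\/} is given by a finite
directed multigraph, whose vertices are called {\it states}, and a weight
$(\alpha_e,\beta_e)\in\N^2$ on each edge $e$. Along every directed cycle,
both the $\alpha_e$ and the $\beta_e$ must have positive sum. A position is
a triple $(s,X,Y)$, where $s$ is a state and $X,Y\in\N$ are the {\it
counters}. An edge $e$ from $s$ to $t$ allows the move to
$(t,X-\alpha_e,Y-\beta_e)$, provided both counters remain nonnegative.

A state $s_0$ is {\it hard\/} if the following two conditions hold.
\begin{enumerate}
\item[A.] It is EXPTIME-hard to decide, given $X,Y$ in binary, whether
$(s_0,X,Y)$ is a $P$-position.
\item[B.] For some fixed $c\in\N$ it is undecidable, given $X,Y$, whether
there is $m\in\N$ such that $(s_0,X+cm,Y+cm)$ is a $P$-position.
\end{enumerate}

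\begin{lemma}$\!${\bf .}
There is a counter game with a hard state.
\end{lemma}
\textbf{Proof.} Let $L\subset\N$ be EXPTIME-complete, and let $K\subset\N$
be recursively enumerable but undecidable. Take a deterministic Turing
machine with one two-way infinite tape, which starts at cell 0 of the blank
tape and works in stages $k=0,1,2,\dots$. In stage $k$ it decides whether
$k\in L$, and if so it marks cell $2k$. It then runs $k$ steps of an
enumeration of $K$ in unary, and marks cell $2l+1$ for every $l$ listed.
Marks are kept on a separate track and are never erased. Stage $k$ is over
by time $m(k)=2^{p(\ell)}$, where $\ell$ is the binary length of $k$ and $p$
is a suitable polynomial with coefficients in $\N$.

The {\it content\/} of a cell is its symbol, together with the state of the
machine if the cell is scanned. Let $\flat$ be the content of an unscanned
blank cell. The content of cell $i$ at time $t$ is a function $F$ of the
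contents of cells $i-1,i,i+1$ at time $t-1$. Put $v_1=(3,1)$, $v_2=(2,2)$,
$v_3=(1,3)$. Define a content $C(z)$ for each $z\in\mathbb{Z}^2$ as follows.
Outside $\N^2$ it is $\flat$, at $(0,0)$ it is the initial content of cell
0, and at the other points of $\N^2$,
\begin{equation}
C(z)=F\big(C(z-v_1),C(z-v_2),C(z-v_3)\big).
\end{equation}
By induction on $t\ge0$, $C(2t+i,2t-i)$ is the content of cell $i$ at time
$t$. Indeed, if this point is outside $\N^2$, then $|i|>2t$ and the cell has
not been visited. Otherwise it is $(0,0)$, or (1) applies.

A position is a $P$-position exactly when none of its followers is. So a
state whose outgoing edges all have weight $(0,0)$ acts as a NOR gate, and
every Boolean function is computed by an acyclic circuit of such gates. We
use the following states, where $z$ denotes the pair of counters.
\begin{enumerate}
\item For each content $c\ne\flat$, a state $\langle c\rangle$. It is to
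give a $P$-position if and only if $C(z)=c$.
\item For $c\ne\flat$ and $k=1,2,3$, a state $\langle c,k\rangle$ with a
single edge, of weight $v_k$, to $\langle c\rangle$. It then gives a
$P$-position if and only if $C(z-v_k)\ne c$. This includes the case
$z-v_k\notin\N^2$.
\item A state $o$ with two edges, of weights $(1,0)$ and $(0,1)$, to a state
without outgoing edges. It gives a $P$-position if and only if $z=(0,0)$.
\end{enumerate}
By (1), the statement $C(z)=c$ is a Boolean function of the outcomes of $o$
and of the states $\langle c',k\rangle$ at $z$. Insert a circuit for this
function, with output gate $\langle c\rangle$. Likewise insert a circuit,
with output gate $s_0$, for the statement that $C(z)$ carries a mark. Every
directed cycle uses an edge of weight $v_k$, so this is a counter game. By
induction on $X+Y$, all states behave as intended.

Thus, for $i,m\in\N$, the position $(s_0,3i+2m,i+2m)$ is a $P$-position if
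and only if cell $i$ is marked at time $i+m$. Taking $i=2k$ and $m=m(k)$
reduces $L$ to the problem in A, in polynomial time. Taking $i=2l+1$ reduces
$K$ to the problem in B, with $c=2$.\quad$\Box$\medskip

Call a counter game {\it normal\/} if all $\alpha_e,\beta_e$ are positive,
its digraph is bipartite and has no parallel edges, and at every state $s$
the indegree and the outdegree have a common value $\deg s\ge1$.

\begin{lemma}$\!${\bf .}
There is a normal counter game with a hard state.
\end{lemma}
\textbf{Proof.} We modify the game of Lemma~1 in three steps.

(I)\ Add two states $s_N$ and $s_P$, and an edge of weight $(0,0)$ from
$s_N$ to $s_P$. Add edges of weight $(1,1)$ from $s_N$ to every old state,
from every old state to $s_N$, and from $s_P$ to $s_N$. Every new cycle
enters $s_N$, so we still have a counter game. By induction on $X+Y$,
$(s_P,X,Y)$ is always a $P$-position and $(s_N,X,Y)$ never is. Hence the
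outcomes at the old states are unchanged. The digraph is now strongly
connected.

(II)\ For each edge choose a directed cycle through it, and let $m_e\ge1$
count the chosen cycles that contain $e$. At every state, the $m_e$ have the
same sum over the incoming edges as over the outgoing ones. Choose an even
number $\nu$ and pairwise disjoint sets $O_e$ of odd residues modulo $\nu$,
with $|O_e|=m_e$. Take as new states the pairs $(s,k)$, where $k$ is a
residue modulo $\nu$. For each edge $e$ from $s$ to $t$, each $k$ and each
$l\in O_e$, put an edge with the weight of $e$ from $(s,k)$ to $(t,k+l)$.
The new digraph is bipartite by the parity of $k$, has no parallel edges,
and has the required degrees. By F3, $(s,k)$ has the same outcomes as $s$.

(III)\ Let $d$ be the number of states. The edges with $\alpha_e=0$ form an
acyclic digraph. Let $\kappa(s)<d$ be the length of a longest path from $s$
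in it. Define $\kappa'$ similarly from the $\beta_e$. Give the edge $e$ from
$s$ to $t$ the new weight
\[
\big(d\alpha_e+\kappa(s)-\kappa(t),\ d\beta_e+\kappa'(s)-\kappa'(t)\big),
\]
whose components are positive. For an integer $X$ we have
$dX+\kappa(t)\ge0$ if and only if $X\ge0$, and likewise for $\kappa'$. So F3
applies to the map $(s,X,Y)\mapsto(s,dX+\kappa(s),dY+\kappa'(s))$. Hence a
hard state remains hard, with $dc$ in place of $c$.\quad$\Box$\medskip

From now on $G$ is a fixed normal counter game, with edge set $E$ and hard
state $s_0$. A position of $G$ will be stored in four piles, and an edge of
$G$ will become four amounts to be removed from them. Since a player may
assign amounts to piles at will, we need a way to detect wrong
assignments.\medskip

\textbf{Definition 4.}\quad A quadruple of integers is {\it paired\/} if it
can be split into two pairs of equal numbers. A {\it labeling\/} $f$ assigns
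to every state $s$ a paired quadruple $f(s,1),\dots,f(s,4)\in\N$.

An {\it item\/} is either a pair $(e,j)$, where $e\in E$ and $1\le j\le4$, or
a special {\it null\/} item. If $e$ goes from $s$ to $t$, put
$\Delta f(e,j)=f(t,j)-f(s,j)$. For the null item put $\Delta f=0$.

A {\it trial\/} consists of a state $u$ and four items
$\iota_1,\dots,\iota_4$, not all equal. It is {\it proper\/} if there is an
edge $e$ leaving $u$ such that $\iota_i=(e,i)$ for all $i$. For a given
trial, put
\[
\mu_i(f)=f(u,i)+\Delta f(\iota_i)\qquad(1\le i\le4).
\]

\begin{lemma}$\!${\bf .}
For every improper trial there is a labeling $f$ such that
$\mu_1(f),\dots,\mu_4(f)$ is not paired.
\end{lemma}
\textbf{Proof.} Suppose that these four numbers are paired for every
labeling. We show that the trial is proper.

Say that $f$ {\it isolates\/} $\{i,i'\}$ if $\mu_i(f)=\mu_{i'}(f)$ and the
other two numbers differ from this value. We shall use the following rule.
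\begin{quote}
$(*)$\ If $f$ isolates $\{i,i'\}$, and $f'$ is a labeling such that at every
state $f$ or $f'$ is constant, then $\mu_i(f')=\mu_{i'}(f')$.
\end{quote}
Indeed, $\lambda f+f'$ is a labeling for every $\lambda\in\N$, and $\mu$ is
linear. For large $\lambda$, the number $\mu_i(\lambda f+f')$ can be paired
only with $\mu_{i'}(\lambda f+f')$.

For a state $v$ and a two-element set $J\subset\{1,2,3,4\}$, let $f_{v,J}$
be the labeling that is 1 at $(v,j)$ for $j\in J$, and 0 elsewhere. For any
$j\ne j'$, some $f_{v,J}$ takes different values at $(v,j)$ and $(v,j')$.

(I)\ {\sl The four items belong to the same edge.} Let $f$ be constant at
each state, with distinct powers of 2 as values at distinct states. As $G$
has no loops or parallel edges, $\Delta f(\iota)$ determines whether $\iota$
is null, and if not, its edge. The items are not all null. So if the claim
fails, $f$ isolates a pair $\{i,i'\}$ whose items are $(e,j)$ and $(e,j')$,
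for an edge $e$ from some $s$ to some $t$. By $(*)$, every labeling $f'$
satisfies
\[
f'(u,i)-f'(u,i')=\big(f'(s,j)-f'(s,j')\big)-\big(f'(t,j)-f'(t,j')\big).
\]
One of $s,t$, call it $v$, differs from $u$. The labelings $f_{v,J}$ show
that $j=j'$. The labelings $f_{u,J}$ then show that $i=i'$, a contradiction.

So $\iota_i=(e,j_i)$ for one edge $e$, from $s$ to $t$ say, and the $j_i$
are not all equal. Again fix $v\in\{s,t\}$ with $v\ne u$.

(II)\ {\sl The $j_i$ form a permutation of $1,2,3,4$.} The number
$\mu_i(f_{v,J})$ is 0 if $j_i\notin J$. If $j_i\in J$, it is 1 for $v=t$ and
$-1$ for $v=s$. Hence, for every $J$, the number of $i$ with $j_i\in J$ is
even. So $1,2,3,4$ occur among the $j_i$ with multiplicities of equal
parity. If the claim fails, two values occur twice each. Then some $f_{v,J}$
isolates a pair $\{i,i'\}$ with $\iota_i=\iota_{i'}$. By $(*)$ we get
$f'(u,i)=f'(u,i')$ for every $f'=f_{u,J'}$, which is false.

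(III)\ By (II), every pair $\{i,i'\}$ is isolated by some $f_{v,J}$. So by
$(*)$ the four numbers $\mu_i(f')$ are equal whenever $f'=f_{u,J}$. If
$u\notin\{s,t\}$, these numbers are the $f'(u,i)$, which are not equal. If
$u=t$, they are $f'(u,i)+f'(u,j_i)$, with sum 4; but the first of them is 2
when $J$ contains 1 and $j_1$. Hence $u=s$, and the numbers are
$f'(u,i)-f'(u,j_i)$. Their sum is 0, so all of them vanish. As this holds
for every $J$, we have $j_i=i$ for all $i$.\quad$\Box$\bigskip

\begin{center}{\bf The Encoding}\end{center}

Fix $R\in\{0,1\}$ and $q\ge1$. We use $q$ groups of four piles, called {\it
quartets}.
\begin{enumerate}
\item If $R=0$, put $\epsilon(s,j)=0$ for all $s,j$. If $R=1$, let
$\epsilon(s,1),\dots,\epsilon(s,4)$ be $1,0,0,0$ for $s$ on one side of the
bipartition of $G$, and $0,1,1,1$ on the other side.

\item For each of the finitely many improper trials, choose a labeling $f$
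as in Lemma~3. Let $\theta$ be the largest number that occurs an odd number
of times among the $\mu_i(f)$. Then
\begin{equation}
\mbox{the number of $i$ with $\mu_i(f)\ge\theta$ is odd.}
\end{equation}
Let $B$ bound the values of all the chosen labelings, so that
$-B\le\theta\le2B$. Let $\Lambda>3B$ be a power of 2.

\item Divide the low binary digits of a pile into consecutive {\it fields}.
The {\it bottom field\/} consists of the three lowest digits. Above it there
is one field $\phi$ for each pair consisting of an improper trial and a
quartet. This field holds a number in $[0,2\Lambda)$, and its lowest digit
has place value $D_\phi$. Let $f_\phi,\theta_\phi$ be the data of its trial.
For a quartet $\tau$, put $b_{\tau\phi}=\Lambda-\theta_\phi$ if $\tau$ is
the quartet of $\phi$, and $b_{\tau\phi}=B$ otherwise. Let $H$ be the place
value of the first digit above all the fields.

\item The quartet $\tau$ {\it represents\/} $(s,X,Y)$ if its $j$-th pile has
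size
\begin{equation}
HC_j+2+\epsilon(s,j)+\sum_\phi D_\phi\big(b_{\tau\phi}+f_\phi(s,j)\big),
\end{equation}
where $(C_1,\dots,C_4)=(X,X,Y,Y)$. The four piles are paired in every field
$\phi$, and also above the fields. So their nim-sum is $R$.

\item The {\it amount\/} of the item $(e,j)$, where $e$ goes from $s$ to
$t$, is
\begin{equation}
a(e,j)=Hc_j+\epsilon(s,j)-\epsilon(t,j)-\sum_\phi D_\phi\,\Delta f_\phi(e,j),
\end{equation}
where $(c_1,\dots,c_4)=(\alpha_e,\alpha_e,\beta_e,\beta_e)$. The null item
has two possible amounts, $H+1$ and $H-1$.

\item A {\it spare pair\/} with counter $Z\in\N$ consists of two further
piles, of sizes $HZ+b$ and $HZ+b+1$ in either order, where
$b=2+\sum_\phi D_\phi B$. Its nim-sum is 1.
\end{enumerate}

The amount $a(e,j)$ is the value of (3) for $(s,X,Y)$ minus its value for
$(t,X-\alpha_e,Y-\beta_e)$, whatever $\tau$, $X$ and $Y$ are. The part of (3)
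after $HC_j$ lies in $[0,H)$, and $c_j\ge1$, so $a(e,j)>0$. Consequently a
proper trial acts on a quartet exactly as the edge $e$ acts in $G$. In
particular, the piles remain nonnegative if and only if the counters do.

\begin{lemma}$\!${\bf .}
Consider $q$ quartets that represent positions of $G$, possibly together
with a spare pair. Remove from every pile the amount of some item, and
suppose that the piles remain nonnegative. If the state of some quartet and
the four items applied to it form an improper trial, then the resulting
nim-sum is neither $0$ nor $1$.
\end{lemma}
\textbf{Proof.} Modulo $H$, removing the amount of an item $\iota$ changes
the bottom field by at most 1, and adds $\Delta f_\phi(\iota)\in[-B,B]$ to
the field $\phi$. The bottom field then lies in $[1,4]$. The field $\phi$
lies in $[\Lambda-3B,\Lambda+3B]$ for a pile in the quartet of $\phi$, and in
$[0,3B]$ for every other pile. So there are no carries or borrows between
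fields.

Let $\phi$ be the field of the given trial and the given quartet, and
consider its highest digit, of value $\Lambda$. Outside this quartet the
digit is 0. In the $i$-th pile of the quartet the field holds
$\Lambda-\theta_\phi+\mu_i(f_\phi)$, so the digit is 1 exactly when
$\mu_i(f_\phi)\ge\theta_\phi$. By (2), the nim-sum has a 1 in this
position.\quad$\Box$\medskip

To apply Theorem~1 with $R=1$ we need the following special case of
[BFG1998, Theorem~2].

\begin{lemma}$\!${\bf .}
Let $n$ be even and let $a_1,\dots,a_n$ be odd, with an odd number of them
congruent to $3$ modulo $4$. Then the move $a$ never joins two positions of
nim-sum $0$.
\end{lemma}
\textbf{Proof.} Let $\sigma(w)=0$. Since $n$ is even, an even number of the
$w_i$ are even. These are precisely the piles in which subtracting $a_i$
borrows from the digit of value 2. In that digit, therefore, the $w_i$ and
the borrows have even sums, and the $a_i$ have an odd sum. Hence
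$\sigma(w-a)\ne0$.\quad$\Box$\medskip

If $R=1$, then by (4) the amounts $a(e,1),\dots,a(e,4)$ are congruent
modulo 4 to $1,3,3,3$ or to $3,1,1,1$.\bigskip

\textbf{Proof of Theorem~2.} Take $q=1$, with $R=0$ for part~1 and $R=1$ for
part~2. Let $A$ consist of all orderings of the multisets
$\{a(e,1),\dots,a(e,4)\}$, $e\in E$.

Let $w$ represent a position of $G$. Each move of $A$ from $w$ applies four
distinct items, so it gives a trial. By Lemma~4, an improper trial does not
lead to nim-sum $R$. The proper trials carry out precisely the moves of $G$,
and they keep the nim-sum $R$. By F3, $\gamma_R(w)=0$ if and only if $w$
represents a $P$-position of $G$.

Let $h>|A|$ be a power of 2. The game $\Gamma(hA)$ has the required form,
and Theorem~1 applies to it; for $R=1$ its hypothesis holds by Lemma~5. Let
$w(X,Y)$ represent $(s_0,X,Y)$. Theorem~1(2), with $u=0$, gives
\begin{equation}
g\big(h\,w(X,Y)\big)=hR\quad\Longleftrightarrow\quad
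(s_0,X,Y)\mbox{ is a $P$-position of $G$.}
\end{equation}
The map $(X,Y)\mapsto h\,w(X,Y)$ is affine, with coefficients in $\N$. So by
condition A, the set $\{x:g(x)=hR\}$ is EXPTIME-hard. It belongs to EXPTIME,
since $g(x)$ can be found by tabulating $g$ on the $\prod(x_i+1)$ positions
below $x$. If $R=1$, then Theorem~1(1) shows that the $P$-positions are
those of nim.\quad$\Box$\medskip

\textbf{Proof of Theorem~3.} Again take $R=0$ for part~1 and $R=1$ for
part~2, but now let $q=2|E|$. Let the multiset $S_0$ contain two copies of
$a(e,j)$ for every $e\in E$ and every $j$. If $R=1$, let it contain also
$H+1$ and $H-1$. So there are $n=8|E|+2R$ piles. Let $A$ consist of all
orderings of $S_0$.

Let $W$ be the largest of all the $\alpha_e$ and $\beta_e$. Call a position
{\it standard\/} if it satisfies the following conditions.
\begin{enumerate}
\item It consists of $q$ quartets representing positions of $G$, together
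with a spare pair if $R=1$.
\item For every state $s$, exactly $2\deg s$ quartets are in state $s$.
\item If the first quartet represents $(s,X,Y)$, then all the counters of
the other quartets and of the spare pair are at least $WX$.
\end{enumerate}
Since $q$ is even, a standard position has nim-sum $R$. We shall apply F3 in
the $R$-core, to the map that sends a standard position to the position
represented by its first quartet.

Consider a core move from a standard position. Choose a distribution of the
elements of $S_0$ among the piles that realizes it. No item is available
more than twice, so the four items received by a quartet are not all equal.
By Lemma~4, every quartet undergoes a proper trial, that is, it moves along
an edge of $G$. This uses up all $8|E|$ non-null items. Hence every edge is
used by exactly two quartets. Indegrees equal outdegrees, so condition~2
holds again after the move.

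If $R=1$, the spare pair receives $H+1$ and $H-1$. Were $H+1$ taken from its
smaller pile, its bottom fields would become 1 and 4, and the total nim-sum
would be 5. So $H+1$ is taken from its larger pile. The result is a spare
pair whose counter has dropped by 1.

The counter $X$ of the first quartet drops by at least 1, and no counter
drops by more than $W$. So condition~3 is preserved too. Thus every core
move leads to a standard position, and makes a move of $G$ in the first
quartet.

Conversely, suppose that the first quartet represents $(s,X,Y)$, and that an
edge $e$ gives a legal move from this position of $G$. Then $X\ge1$, so all
the other counters are at least $W$. By condition~2, the quartets in each
state can be matched with the edges leaving that state, every edge being
taken twice. We may choose the matching so that the first quartet gets $e$.
Move every quartet along its edge, and if $R=1$, reduce the spare pair as
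above. The amounts removed are exactly the elements of $S_0$, so this is a
core move.

By F3, a standard position has $\gamma_R=0$ if and only if its first quartet
represents a $P$-position of $G$. Fix states for the quartets that satisfy
condition~2, with the first in state $s_0$. Let $w(X,Y)$ be the standard
position with these states in which the first quartet has counters $X,Y$,
all other counters equal $WX$, and the spare pair, if present, has a fixed
order. This is an affine function of $(X,Y)$, with coefficients in $\N$.

Let $h>n!$ be a power of 2, and consider $\Gamma(hS_0)=\Gamma(hA)$. If $R=0$,
every element of $hS_0$ has even multiplicity, so $S=hS_0$ has nim-sum 0. If
$R=1$, all the elements of $S_0$ are odd. Apart from $H-1$, those congruent
to 3 modulo 4 come in pairs, so Lemma~5 applies, and we put $S'=hS_0$. In
both cases Theorem~1 gives (5), and we conclude as in the proof of
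Theorem~2.\quad$\Box$\medskip

\textbf{Proof of Corollary~1.} The first statement holds because
$\mathrm{P}\ne\mathrm{EXPTIME}$, by the time hierarchy theorem [HaS1965]. The
second follows from (5) and condition B, with $v=h\,w(c,c)-h\,w(0,0)$. For
the third, the sum of $x$ and a nim pile of size $r$ is a $P$-position if
and only if $g(x)=r$.\quad$\Box$\medskip

\textbf{Proof of Theorem~4.} {\sc Part 1.} Write positions as $(x,y)$, and
call the positions with a fixed $x$ a row. No value of $g$ occurs twice in a
row. Suppose that $g(x,y)=r'\le r$, and consider the $y$ positions $(x,y')$
with $y'<y$. At most $r'$ of them have a value less than $r'$. Each of the
others has a follower of value $r'$, which must lie in an earlier row. At
most $x$ of them reach such a follower by a nim move, and at most one does
so by any given $a\in A$. Hence $y\le x+C$, where $C=r+|A|$. Similarly
$x\le y+C$.

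Put $\hat g=\min(g,r+1)$. Then $\hat g=r+1$ outside the band $|x-y|\le C$,
and $\hat g$ at any position is determined by the set of values $\le r$ that
$\hat g$ takes on its followers. For $x\ge C$, let $\rho_x$ be the list of
the values $\hat g(x,x+d)$, $|d|\le C$. A move between two positions of the
band reduces $x$ by at most a constant $k$. So for large $x$, $\rho_x$ is a
fixed function of $\rho_{x-1},\dots,\rho_{x-k}$. There are finitely many
possible lists, so the sequence $\rho_x$ is ultimately periodic. This gives
a polynomial algorithm.

{\sc Part 2.} A vector of $A$ with just one positive coordinate is a nim
move. Any other vector of $A$ is not in case~3 of \S1. As $n$ is odd, it is
therefore not balanced, and so it is in case~1. Thus every move changes
$\sigma$, and $g=\sigma$ by F1.

{\sc Part 3.} By Theorem~1 it suffices to compute $\gamma_0$. Let
$T=\{w\in\N^3:\sigma(w)=0\}$. Every $v\in T$ has a unique expansion
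$v=\sum_k2^k\delta_k$, where each digit vector $\delta_k$ is one of
$(0,0,0)$, $(0,1,1)$, $(1,0,1)$, $(1,1,0)$. For $v\ne0$ let $\delta(v)$ be
its lowest nonzero digit vector.

Suppose that $v$ and $v-\delta$ both lie in $T$, where
$0\ne\delta\in\{0,1\}^3$. We claim that $\delta=\delta(v)$. Subtracting 1
from a coordinate flips its digits up to and including its lowest 1. For the
flips to cancel, exactly two coordinates must be reduced, and they must have
their lowest 1 in the same position. The third coordinate is their nim-sum,
so it has no 1 in or below that position. This proves the claim.

Let $2^\ell$ exceed all coordinates of the vectors of $A$. Write $w\in T$ as
$2^\ell v+z$, where $v\in T$ and $z\in T\cap[0,2^\ell)^3$, and call $v$ the
{\it block\/} of $w$. By the claim, a core move stays in the block $v$ or
goes to the block $v-\delta(v)$. Let $t(v)$ be the table
$z\mapsto\gamma_0(2^\ell v+z)$. It belongs to the fixed finite set of tables
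with values at most $|A|$. Which moves are present, inside the block $v$ and
from it to the block $v-\delta(v)$, depends only on $\delta(v)$. Hence there
are three fixed maps $G_\delta$ on tables such that
\[
t(v)=G_{\delta(v)}\big(t(v-\delta(v))\big)\qquad(v\ne0).
\]

Let $\delta_k$ be the lowest nonzero digit vector of $v$. For $0\le m<2^k$,
the vector $v-m\delta_k$ lies in $T$ and has lowest nonzero digit vector
$\delta_k$. So $t(v)=G_{\delta_k}^{\,2^k}\big(t(v-2^k\delta_k)\big)$. Taking
$G_{(0,0,0)}$ to be the identity, we obtain
\[
t(v)=\big(G_{\delta_0}\circ G_{\delta_1}^{\,2}\circ G_{\delta_2}^{\,4}
\circ\cdots\big)\big(t(0)\big).
\]
The powers can be found by repeated squaring. Thus $\gamma_0(w)$ is computed
with a bounded number of table operations for each binary digit of
$w$.\quad$\Box$\bigskip

\begin{center}{\bf References}\end{center}

1. [BCG1982] E.R. Berlekamp, J.H. Conway and R.K. Guy, {\it Winning Ways for
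Your Mathematical Plays}, Academic Press, London, 1982.

2. [BFG1998] U. Blass, A.S. Fraenkel and R. Guelman, How far can Nim in
disguise be stretched?, {\it J. Combin. Theory\/} (Ser.~A) {\bf 84} (1998)
145--156.

3. [BFT2021] K. Burke, M. Ferland and S.-H. Teng, Winning the war by
(strategically) losing battles: settling the complexity of Grundy-values in
undirected geography, arXiv:2106.02114, 2021.

4. [Fin2012] A. Fink, Lattice games without rational strategies, {\it J.
Combin. Theory\/} (Ser.~A) {\bf 119} (2012) 450--459.

5. [Fra1996] A.S. Fraenkel, Scenic trails ascending from sea-level Nim to
alpine chess, in: {\it Games of No Chance\/} (R.J. Nowakowski, ed.), MSRI
Publ.\ 29, Cambridge University Press, 1996, pp.\ 13--42.

6. [FrL1991] A.S. Fraenkel and M. Lorberbom, Nimhoff games, {\it J. Combin.
Theory\/} (Ser.~A) {\bf 58} (1991) 1--25.

7. [GuV2020] V. Gurvich and M. Vyalyi, Computational hardness of
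multidimensional subtraction games, arXiv:2001.03962, 2020.

8. [HaS1965] J. Hartmanis and R.E. Stearns, On the computational complexity
of algorithms, {\it Trans. Amer. Math. Soc.} {\bf 117} (1965) 285--306.

9. [Lan2002] H.A. Landman, A simple FSM-based proof of the additive
periodicity of the Sprague-Grundy function of Wythoff's game, in: {\it More
Games of No Chance\/} (R.J. Nowakowski, ed.), MSRI Publ.\ 42, Cambridge
University Press, 2002, pp.\ 383--386.

10. [LaW2013] U. Larsson and J. W\"astlund, From heaps of matches to the
limits of computability, {\it Electron. J. Combin.} {\bf 20}(3) (2013) \#P41.

\end{document}
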